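\documentclass[aps,prl,reprint]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks

\newcommand{\hd}{\hat d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lead}[1]{\textit{#1.-}}

\begin{document}

\title{Exact chiral conformal field theory at the edge of lattice Chern-Simons theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is shown that an infinitely long edge of Abelian lattice Chern-Simons theory is a continuum chiral conformal field theory at fixed lattice spacing. For a positive level matrix $K$ and uniform or disordered single-link energies, the currents and vertex operators at one boundary site have exactly the continuum correlation functions in time, and they generate the whole edge. For $K$ of any signature $\sigma$ and any uniformly positive, finite-range quadratic edge Hamiltonian, the thermal energy current is exactly $\pi\sigma T^2/12$ at every temperature. The compact theory is constructed for every even $K$ on polygonal surfaces of any genus with boundary, and its edges carry infinite-dimensional current modules.
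\end{abstract}

\maketitle

\lead{Introduction} The edge of Abelian Chern-Simons theory with level matrix $K$ is a chiral conformal field theory \cite{witten,elitzur,wen}. Its currents obey a Kac-Moody algebra, and its states form infinite-dimensional modules labelled by the anyons. At temperature $T$ it carries the energy current $\pi\sigma T^2/12$, where $\sigma$ is the signature of $K$ \cite{kane,kitaev}. This current measures the gravitational anomaly.

A lattice is expected to reproduce these properties at long wavelengths at best. Semenoff \cite{semenoff} has recently shown that the topological $U(1)$ lattice theory of \cite{eliezer}, placed on a square-lattice cylinder, has exactly localized chiral edges. Their charge densities obey a finite-difference version of the Kac-Moody algebra. In the compact version given there the edge Hilbert space is finite-dimensional and the densities are not operators. In this Letter we show that the edge contains the continuum theory itself, with no limit taken in the lattice spacing.

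Several related constructions exist. The bulk action was extended to graphs in \cite{sun}, and Villain formulations were given in \cite{chen,jacobson}. With a Maxwell term one obtains chiral edges and the gravitational anomaly, at the price of bulk dynamics \cite{xuchen}. Lattice current algebras were studied in \cite{faddeev,berenstein}, and a Hamiltonian local in their generators has a doubler \cite{berenstein}. The models of \cite{demarco,seifnashri,thorngren} have exact chiral symmetries but zero chiral central charge. Exact Virasoro actions are known for non-chiral Euclidean lattice models \cite{hongler}. The closest exact Hamiltonian correspondence, due to Shao and Sopenko \cite{shao}, uses infinitely many fermion species per site. Here each link carries only $n=\operatorname{rank}K$ variables, and $\sigma$ is arbitrary.

The mechanism is as follows. In a chiral theory every excitation eventually passes any given point, so the history of the current at that point describes the whole system. On the lattice edge, a link multiplies each frequency component of the current by a phase and reflects nothing. All lattice artifacts reside in these phases, and an observer who stays at one site does not see them.

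\lead{The lattice theory} Let $\Sigma$ be a compact, connected, oriented surface of genus $g$ with $r\geq1$ boundary circles, divided into polygons. Each circle has an odd number of links, which avoids a staggered null mode. Mark a corner $v_f$ of each face $f$. For a link field $a$, let $a_1,a_2,\dots$ be its values on the sides of $f$, read counterclockwise from $v_f$, and let $B_f(a)=\sum_ia_i$. Define
\begin{equation}
c(a,a')=\sum_f\Bigl(\sum_{i<j}a_ia'_j+\frac12\sum_ia_ia'_i\Bigr).
\end{equation}
This form satisfies
\begin{equation}\begin{aligned}
c(a,a')+c(a',a)&=\sum_fB_f(a)B_f(a'),\\
c(a,d\chi)&=\sum_fB_f(a)\chi(v_f)-\sum_{\ell\in\partial\Sigma}a_\ell\bar\chi_\ell,
\end{aligned}\label{stokes}
\end{equation}
where $\bar\chi_\ell$ is the mean of $\chi$ over the ends of $\ell$. In the second identity the sum over $j$ telescopes, leaving $\chi(v_f)-\bar\chi_i$ as the coefficient of $a_i$, and interior links then cancel in pairs.

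Let $K$ be a nondegenerate symmetric $n\times n$ integer matrix with even diagonal, and write $K=M+M^T$ with $M$ integer. For $\mathbb R^n$-valued fields put $C(A,A')=M_{IJ}\,c(A^I,A'^J)$. The action is
\begin{equation}
S=\frac1{2\pi}\int dt\Bigl\{C(A,\dot A)-\sum_f\lambda_f\cdot(B_f-2\pi w_f)\Bigr\}
\label{action}
\end{equation}
with time-independent Villain integers $w_f\in\mathbb Z^n$. On the square lattice, with lower-left corners marked, $K=k$, $\lambda=kA_0$ and $w_f=0$, it is the action of \cite{eliezer,semenoff} up to a total time derivative.

\lead{The compact theory} The gauge transformations are
\begin{equation}
A\to A+d\chi+2\pi m,\qquad w_f\to w_f+B_f(m),
\label{gauge}
\end{equation}
with $\lambda_f\to\lambda_f+K\dot\chi(v_f)$ and $m$ integer. We require both $\chi$ and $m$ to vanish on $\partial\Sigma$. Interior links are then angles, while boundary links remain real, as the boundary gauge field does in the continuum. This is where we depart from \cite{semenoff}, whose boundary links are also periodic.

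On a circle of $N$ links, let link $x$ run from site $x$ to site $x+1$ along $\partial\Sigma$. Its charge is
\begin{equation}
\rho_x=-\frac{K}{2\pi}A_x=\frac QN-\frac K{2\pi}(\xi_{x+1}-\xi_x),
\end{equation}
with $\sum_x\xi_x=0$. By (\ref{stokes}), $\xi$ has the discrete Floreanini-Jackiw Lagrangian $\frac1{8\pi}\sum_x\xi_x\cdot K(\dot\xi_{x+1}-\dot\xi_{x-1})$ \cite{floreanini,semenoff}. It gives a Fock space $\mathcal F_N$ of $n(N-1)/2$ oscillators. The remaining variables are quantized in Supplement A, with this result.

\emph{The Hilbert space of (\ref{action}) is}
\begin{equation}
\bigoplus_{j_1+\dots+j_r=0}\mathbb C^{|\det K|^g}\otimes\cH_{j_1}\otimes\dots\otimes\cH_{j_r},
\label{hilbert}
\end{equation}
\emph{where $j_b\in\mathbb Z^n/K\mathbb Z^n$ and, on each circle, $\cH_j=\bigoplus_{Q\in j}\mathcal F_N$.}

These are the continuum sectors and multiplicities, and the $\rho_x$ are self-adjoint operators on each $\cH_j$. From here on we consider one circle. Let $\theta$ be the angle with $[\theta,Q]=i$, and define
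\begin{equation}\begin{aligned}
\phi_x&=\theta+\xi_x-2\pi xK^{-1}Q/N,\\
q_x&=(\Lambda\rho)_x\equiv\tfrac12(\rho_x+\rho_{x-1}).
\end{aligned}
\end{equation}
Then $A_x=\phi_{x+1}-\phi_x$ and
\begin{equation}
i[q^I_x,\phi^J_y]=\delta^{IJ}\delta_{xy},
\label{ccr}
\end{equation}
which implies the lattice current algebra of \cite{semenoff}. For $l\in\mathbb Z^n$ the operator $e^{il\cdot\phi_x}$ adds charge $l$ at $x$ and maps $\cH_j$ to $\cH_{j+l}$.

\lead{Edge dynamics} We take
\begin{equation}
H=\pi\sum_{x,y}\rho_x\cdot U_{xy}\rho_y,\qquad 0<u_-\leq U\leq u_+,
\label{H}
\end{equation}
where $U$ is real, symmetric and of range $R$, and $R,u_\pm$ are independent of $N$. Translation invariance is not assumed. We call $H$ single-link if $U_{xy}=U_x\delta_{xy}$. The matrix $W=KU$ is the velocity, and the Hamiltonian of \cite{semenoff} is the case $n=1$, $W=v$. With $\hd$ the backward difference, (\ref{ccr}) gives the equation of motion
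\begin{equation}
\cD\rho\equiv\Lambda\dot\rho+\hd\,W\rho=0.
\label{eom}
\end{equation}
It says that two local expressions for the current through site $x$ agree,
\begin{equation}
I_x\equiv(W\rho)_x+\tfrac12\dot\rho_x=(W\rho)_{x-1}-\tfrac12\dot\rho_{x-1}.
\label{I}
\end{equation}
Hence $\dot\rho_x=I_x-I_{x+1}$. Also $\dot\phi_x=2\pi K^{-1}I_x$, because the two sides have the same differences in $x$ and, by $\dot\theta=\partial H/\partial Q$, the same mean.

For $X,Y$ linear in $\rho$, let $(X(t),Y)=\int e^{-i\omega t}dE_{XY}(\omega)$ be their covariance in the classical Gaussian measure $e^{-H}d\rho$. If $Z$ has c-number commutators with $\rho$, then $\dot Z=2\pi\rho\cdot U\,i[\rho,Z]$. The covariance of $\rho$ is $(2\pi U)^{-1}$, so
\begin{equation}
i[X(t),Z]=(X(t),\dot Z).
\label{response}
\end{equation}
In the Gibbs state on any $\cH_j$ this gives (Supplement B)
\begin{equation}
\langle X(t)Y\rangle=\int\frac{\omega\,e^{-i\omega t}}{1-e^{-\omega/T}}\,dE_{XY}(\omega)+O(1/N).
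\label{fdt}
\end{equation}
We shall find these measures from their transforms $\hat E(s)=\int dE/(s+i\omega)$. By the lemma of Supplement B, if $\hat E(s)\to\pi\gamma\sgn s$ for all real $s\neq0$ as $N\to\infty$, then $dE\to\gamma\,d\omega$.

The basic response function is $G_{xy}(t)=i[\rho_x(t),\phi_y^T]$. By (\ref{ccr}), $G(0)=\Lambda^{-1}$, whose column $y=0$ is $(-1)^x$ for $0\leq x<N$. By (\ref{eom}), its Laplace transform is
\begin{equation}
\hat G(s)=\cD(s)^{-1},\qquad\cD(s)=s\Lambda+\hd\,W.
\label{G}
\end{equation}

\lead{The current at one site} Let $H$ be single-link, and put
\begin{equation}
S_x(s)=(2W_x-s)(2W_x+s)^{-1}.
\end{equation}
In terms of $Y_x=(W_x+s/2)\hat G_{x0}$, equation (\ref{G}) reads $Y_x-S_{x-1}Y_{x-1}=\delta_{x0}$. One circuit of the ring gives $Y_0=(1-\mathsf S)^{-1}$, with $\mathsf S=S_{N-1}\cdots S_0$. The Laplace transform of $i[I_0(t),\phi_0^T]$ is $Y_0-\frac12$, so by (\ref{response})
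\begin{equation}
\hat E_{I_0I_0}(s)=\frac1{4\pi}\,\frac{1+\mathsf S}{1-\mathsf S}\,K.
\label{master}
\end{equation}
This is exact for every odd $N$.

Now let $K>0$. Each $W_x$ is self-adjoint for the inner product $y\cdot K^{-1}y'$, with spectrum in a fixed compact subset of $(0,\infty)$. For $s>0$ the $S_x(s)$ are therefore strict contractions, uniformly in $x$, and $\mathsf S\to0$ exponentially in $N$. Stationarity gives $\hat E(-s)=-\hat E(s)^T$. Thus $dE_{I_0I_0}\to K\,d\omega/4\pi^2$, whatever the couplings. This yields our central result.

\emph{For $K>0$, any single-link Hamiltonian (\ref{H}) and any $T\geq0$, as $N\to\infty$ at fixed lattice spacing the current at each site becomes a Gaussian field with}
\begin{align}
[I_x(t),I_x(t')^T]&=\frac{iK}{2\pi}\,\delta'(t-t'),\label{km}\\
\langle I_x(t)I_x(0)^T\rangle&=-\frac{K\,T^2}{4\sinh^2\pi T(t-i0)}.\label{two}
\end{align}
\emph{The vertex operators $V_l=\,:\!e^{il\cdot\phi_x}\!:$ have correlation functions which vanish unless $\sum_al_a=0$, and then equal}
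\begin{equation}
\Bigl\langle\prod_aV_{l_a}(t_a)\Bigr\rangle=\prod_{a<b}\Bigl[\frac{i\sinh\pi T(t_{ab}-i0)}{\pi T}\Bigr]^{l_a\cdot K^{-1}l_b}
\label{vertex}
\end{equation}
\emph{with $t_{ab}=t_a-t_b$. The fields at any one site generate those at all sites.}

Equations (\ref{km}) and (\ref{two}) follow from (\ref{fdt}) and hold as distributions, down to arbitrarily short times. Equation (\ref{vertex}) is derived in Supplement B. For the last statement, keep a sequence $U_x$, $x\in\mathbb Z$, fixed as the ring $|x|<N/2$ grows. The Fourier transform of (\ref{I}) is
\begin{equation}\begin{aligned}
\tilde I_{x+1}(\omega)&=S_x(-i\omega)\tilde I_x(\omega),\\
\tilde\rho_x(\omega)&=(W_x-i\omega/2)^{-1}\tilde I_x(\omega).
\end{aligned}\label{cascade}
\end{equation}
These multipliers, and $S_x^{-1}$, preserve Schwartz test functions. Every time-smeared $\rho_x$, $I_x$ and $\phi_x-\phi_0$ is therefore a smeared $I_0$, and the edge has no further degrees of freedom.

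Equation (\ref{cascade}) has the form of the input-output relation of a cascaded system \cite{gardiner}. Multipliers of this kind define the Longo-Witten endomorphisms of the continuum current \cite{longo}, and unitarity of a similar cascade underlies the quantized heat flux of chiral transmission lines \cite{stabler}. In those works a continuum field is supplied at the outset. Here it is derived from a closed ring of lattice variables.

\lead{Conformal symmetry} For single-link $H$, (\ref{I}) shows that the energy $h_x=\pi\rho_x\cdot U_x\rho_x$ obeys
\begin{equation}
\dot h_x=J_x-J_{x+1},\qquad J_x=\pi I_x\cdot K^{-1}I_x.
\label{sugawara}
\end{equation}
The lattice energy current thus has the Sugawara form. For $K>0$ on the infinite edge, the normal-ordered $J_x(t)$ generates a Virasoro algebra of central charge $n$, by (\ref{km}) and (\ref{two}).

At $T=0$, equations (\ref{km})--(\ref{vertex}) are the correlation functions of the chiral theory of the even lattice $(\mathbb Z^n,K)$, and they reconstruct its modules. Suppose $K$ is a simply laced Cartan matrix. By the Frenkel-Kac-Segal construction \cite{frenkel}, $I_x$ and the $V_{Ke}$ with $e\in\mathbb Z^n$, $e\cdot Ke=2$, dressed with the usual $Q$-dependent signs, generate the level-one affine algebra. One variable per link at $k=2$ therefore gives $SU(2)_1$ exactly, and eight give $(E_8)_1$.

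For uniform velocity $W=v$ the generators have simple spatial forms. Write $S_x(-i\omega)=e^{ip}$, so that $\omega=2v\tan(p/2)$, the dispersion of \cite{stacey,semenoff}. Equation (\ref{cascade}) gives $\tilde q_x=e^{ipx}(dp/d\omega)\tilde I_0$, and so
\begin{equation}
\int dt\,e^{i\omega t}I_0(t)=\sum_xe^{-ipx}q_x(0).
\end{equation}
The finite-difference algebra of \cite{semenoff} is thus (\ref{km}) written in the variable $p$. By Parseval's identity, $\rho\mapsto I_0(t)/\sqrt v$ is a unitary map from $\ell^2$ to $L^2$. Since $\partial_\omega=v^{-1}\cos^2(p/2)\,\partial_p$, multiplication by $t$ corresponds to $-\mathsf X/v$, where
\begin{equation}
(\mathsf X\rho)_x=\tfrac12\bigl[xq_x+(x+1)q_{x+1}\bigr].
\end{equation}
(Exact lattice conjugate pairs of this type are familiar from umbral calculus \cite{umbral}.) For $m\geq-1$, as generators acting on smeared fields,
\begin{equation}\begin{aligned}
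\mathcal L_m&\equiv\int dt\,t^{m+1}J_0(t)\\
&=\pi v\sum_x\rho_x\cdot K^{-1}\bigl[(-\mathsf X/v)^{m+1}\rho\bigr]_x.
\end{aligned}
\end{equation}
Each has range $m+1$, and (\ref{km}) gives $i[\mathcal L_m,\mathcal L_{m'}]=(m-m')\mathcal L_{m+m'}$. In particular $\mathcal L_{-1}=H$, and $\mathcal L_0=-\pi\sum_xx\,q_x\cdot K^{-1}q_x$ generates exact dilations. The Koo-Saleur lattice generators \cite{koo}, by comparison, close only in a scaling limit.

\lead{Energy current and anomaly} We now allow any signature and any Hamiltonian (\ref{H}), so that disorder can mix counter-propagating modes. Let $\Pi$ project on the links $0\leq x<N/2$, whose energy is $h=\pi\rho\cdot\Pi U\rho$. Products are symmetrized throughout. Inserting $\dot\rho=-K\dot A/2\pi$ and summing by parts gives $\dot h=\frac12\dot\phi\cdot\hd(\Pi W+W\Pi)\rho$. Moreover $\dot\phi\cdot\hd\,\Pi W\rho$ and $\dot\phi\cdot\Lambda\Pi\dot\rho$ both equal $2\pi\dot\rho\cdot\Pi U\rho$. Hence $\dot h=\frac12\dot\phi\cdot\cD\Pi\rho$.

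By (\ref{eom}), $\cD\Pi\rho$ vanishes except within $R+1$ sites of the two ends of the arc. With $\Theta$ the projection on $|x|<N/4$, the energy current through site $0$ is the local operator
\begin{equation}
J_0=\tfrac12\dot\phi\cdot\Theta\,\cD\Pi\rho,
\label{J}
\end{equation}
which reduces to (\ref{sugawara}) for single-link $H$.

\emph{For every Hamiltonian (\ref{H}) and every temperature,}
\begin{equation}
\lim_{N\to\infty}\bigl(\langle J_0\rangle_T-\langle J_0\rangle_0\bigr)=\frac{\pi\sigma}{12}\,T^2.
\label{hall}
\end{equation}

To prove this, let $\nu$ be the sum of the measures $E_{XY}$ of the products in (\ref{J}), with $Y$ the factor $\dot\phi$. Equations (\ref{response}) and (\ref{G}) give
\begin{equation}
\hat\nu(s)=\tfrac12\tr\Theta\bigl[\cD(s)\Pi\cD(s)^{-1}-\Lambda\Pi\Lambda^{-1}\bigr]
\label{index}
\end{equation}
for $s>0$, and hence for all real $s\neq0$, both sides being rational. We treat the right side as an index of a pair of projections, in the manner of \cite{avron,kitaev}.

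Fix $s\neq0$. For a real vector $\rho$ put $y^\pm=W\rho\pm s\rho/2$. Then $f=\cD(s)\rho$ has components $f_x=y^+_x-y^-_{x-1}$, and
\begin{equation}
\sum_xf_x\cdot K^{-1}(y_x^++y^-_{x-1})=2s\,\rho\cdot U\rho.
\end{equation}
The Schwarz inequality now bounds $\|\cD(s)^{-1}\|$ uniformly in $N$. Write $\cD^{-1}=(\cD^T\cD)^{-1}\cD^T$ and expand the inverse in powers of the banded matrix $1-\cD^T\cD/\|\cD\|^2$. This shows that the entries of $\cD^{-1}$ decay exponentially with distance, uniformly in $N$.

Deform $U$ linearly to the identity, which keeps all these bounds uniform. With $\mathcal P=\cD\Pi\cD^{-1}$ and $\mathcal Z=\delta\cD\,\cD^{-1}$,
\begin{equation}
2\,\delta\hat\nu=\tr\Theta[\mathcal Z,\mathcal P]=\tr\mathcal Z[\mathcal P,\Theta].
\end{equation}
Now $\mathcal P=\Pi+[\cD,\Pi]\cD^{-1}$, and $[\cD,\Pi]$ is supported at distance $N/4-O(R)$ from the ends of $\Theta$. So $[\mathcal P,\Theta]$ is exponentially small in $N$, and $\lim\hat\nu$ does not depend on $U$.

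At $U=1$, equation (\ref{master}) applies. Each eigenvalue $\kappa$ of $K$ contributes $\frac14(1+\mathsf S)/(1-\mathsf S)$ to $\hat\nu$, with $\mathsf S=[(2\kappa-s)/(2\kappa+s)]^N$, and this tends to $\frac14\sgn(\kappa s)$. Therefore $d\nu\to\sigma\,d\omega/4\pi$. By (\ref{fdt}) the left side of (\ref{hall}) is
\begin{equation}
\frac\sigma{4\pi}\int_{-\infty}^\infty\frac{|\omega|\,d\omega}{e^{|\omega|/T}-1}=\frac{\pi\sigma}{12}T^2.
\end{equation}

The current is also stable against non-Gaussian interactions. Take $K>0$, single-link $H$ and $T>0$ on the infinite edge. Let $P$ be any bounded self-adjoint operator in the von Neumann algebra generated by
\begin{equation}\begin{aligned}
&e^{i\alpha\cdot q_x},&&0<x<D,\quad\alpha\in\mathbb R^n,\\
&e^{il\cdot(\phi_x+\phi_{x+1})/2},&&0\leq x<D,\quad l\in K\mathbb Z^n.
\end{aligned}\label{gens}
\end{equation}
The length $D$ and the strength of $P$ are arbitrary, and $P$ need not conserve charge. \emph{In the thermal state of $H+P$, the entering current $I_0(t)$ and the leaving current $I_D(t)$ are each still Gaussian and obey (\ref{km}) and (\ref{two}).} The energy current at both ends is then $\pi nT^2/12$. The proof is in Supplement C.

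\lead{Discussion} Equation (\ref{hall}) is compatible with the vanishing of equilibrium energy currents in local chains \cite{kapustin}. As stressed in \cite{semenoff}, the boundary links have non-local commutators, and the edge is not a tensor product over sites. Our results identify the role of the resulting pole in the dispersion. The zone boundary, where a doubler would ordinarily sit, is the ultraviolet end of the continuum theory. This is how finitely many variables per link can supply every frequency, and why (\ref{hall}) has no correction when $T$ is of order the inverse lattice spacing.

The scope of these statements is as follows. The continuum correlation functions require an infinite edge, and they refer to time separations at one site. Correlations between sites contain the known factors in (\ref{cascade}). Non-Gaussian interactions have been treated on arbitrarily long finite stretches, but not along the entire edge. The results for quadratic Hamiltonians and currents do not use integrality, so they also hold at fixed $Q$ in the non-compact theory with real $K$. The compact bulk theory with odd $K$ needs a spin structure and has not been constructed here.

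\section{Supplement A: The Hilbert space}

\lead{Gauge phases} Impose the constraint $B_f=2\pi w_f$. By (\ref{stokes}), the transformation (\ref{gauge}) changes the Lagrangian by $\dot\Phi$, where
\begin{equation}
\Phi_{\chi,m}=C(m,A)+\sum_f\bigl(w_f+B_f(m)\bigr)\cdot M\chi(v_f).
\end{equation}
We define the compact theory by letting wavefunctions transform with the local phase $e^{i\Phi}$.

This is consistent. The phase for $(\chi,m)$ followed by $(\chi',m')$ exceeds that for their sum by
\[
2\pi C(m',m)+C(m',d\chi)-\sum_fB_f(m')\cdot M\chi(v_f).
\]
The last two terms cancel by (\ref{stokes}). The number $C(m',m)$ is an integer, because every interior link belongs to two faces. Finally, if $d\chi+2\pi m=0$, then $\chi\in2\pi\mathbb Z^n$, and (\ref{stokes}) gives $\Phi\in2\pi\mathbb Z$.

\lead{Reduction} The dual graph is connected, so the only gauge invariant of the $w_f$ is $w=\sum_fw_f$. Fix one distribution for each $w$. The solutions of the constraint form an affine space over the flat fields. On flat fields $c$ is antisymmetric, and the symplectic form is $K\otimes c/2\pi$. Modulo $d\chi$, the flat fields have dimension
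\[
\sum_b(N_b-1)+2g+2(r-1)
\]
per component, where $N_b$ is the length of circle $b$.

The remaining identifications are translations by $2\pi H^1(\Sigma,\partial\Sigma;\mathbb Z^n)$. For a basis, take $2g$ integer cocycles $\eta_i$ which vanish on $\partial\Sigma$ and represent the handles, together with $e_b=d1_b$ for $b=2,\dots,r$. Here $1_b$ is the indicator function of the sites on circle $b$. By (\ref{stokes}), the space splits into three $c$-orthogonal blocks.

(i) The fields $d\xi$, with $\xi$ supported on the boundary and of zero mean on each circle. Here $c(d\xi,d\xi')=\frac12\sum_x\xi_x(\xi'_{x+1}-\xi'_{x-1})$, which is nondegenerate for odd $N_b$. No identification acts, and this block gives $\bigotimes_b\mathcal F_{N_b}$.

(ii) The span of the $\eta_i$. On a face, a flat field is $dF$ with $F$ linear along each side, and the face contributes $\oint F\,dF'=\int dF\wedge dF'$ to $c$. So $c$ is the unimodular intersection form. This block is a torus of symplectic volume $(2\pi)^{ng}|\det K|^g$, and it has $|\det K|^g$ states, the usual theta functions \cite{elitzur,belov}.

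(iii) The orthogonal complement, of dimension $2(r-1)$ per component. For flat $a$ we have $c(a,e_b)=-\sum_{\ell\in b}a_\ell$. Hence the $e_b$ lie in this block, are mutually orthogonal, and are conjugate to the $r-1$ independent boundary holonomies. The block is a product of cylinders, with angles along $e_b$ and momenta $Q_b$.

To find the allowed momenta, follow the straight path from $A$ to $A+2\pi m$ with $m=ue_b$, $u\in\mathbb Z^n$, and close it by (\ref{gauge}). The resulting phase is
\[
C(A,m)-C(m,A)=u\cdot K\,c(A,e_b),
\]
which equals $2\pi u\cdot Q_b$ modulo $2\pi$. So $Q_2,\dots,Q_r$ run over $\mathbb Z^n$, each value occurring once. The constraint gives $\sum_{b=1}^rQ_b=-Kw$. Summing over $w$ and grouping the charges by their classes proves (\ref{hilbert}).

\section{Supplement B: The infinite edge}

\lead{Gibbs states} At fixed $Q$, let $\rho_*$ minimize $H$. Then $U\rho_*$ is constant along the edge and of order $|Q|/N$. The rows of $U^{-1}$ decay exponentially, so $\rho_*=O(|Q|/N)$ on every link. The minimum energy lies between two constant multiples of $|Q|^2/N$. Thus $\rho_*=O(N^{-1/2})$ in every moment, both in the Gibbs state and in the classical measure.

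The remainder $\rho-\rho_*$ consists of thermal oscillators and is independent of $Q$. It obeys Wick's theorem, and $[X(t),Y]=\int\omega e^{-i\omega t}dE_{XY}$ by (\ref{response}). Inserting the Bose factors gives (\ref{fdt}).

If $X,Y$ are local combinations of $\rho$ and $\dot\rho$ with bounded coefficients, the Schwarz inequality and $U\geq u_-$ give
\begin{equation}
\sup_N\int\frac{|dE_{XY}|}{1+\omega^2}<\infty.
\label{bound}
\end{equation}
This covers $E_{I_0I_0}$ and $\nu$.

\lead{Lemma} Suppose (\ref{bound}) holds and $\hat E(s)\to\pi\gamma\sgn s$ for all real $s\neq0$. Then $\int f\,dE\to\gamma\,\mathrm{PV}\!\int f\,d\omega$ for every continuous $f$ with $f=a/\omega+b/\omega^2+o(\omega^{-2})$ at infinity.

For $f_s=1/(s+i\omega)$ this is the hypothesis. Subtracting a multiple of $f_1$, we may assume $a=0$, so that $(1+\omega^2)f$ is continuous on $\mathbb R\cup\{\infty\}$. Now
\[
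(1+\omega^2)(f_s-f_{-1})=(1+s)\bigl[1+(1-s)f_s\bigr].
\]
The closed span of these functions contains the constants and every $f_s$. It is an algebra by partial fractions, it is closed under conjugation, and it separates points. By the Stone-Weierstrass theorem it contains $(1+\omega^2)f$. The bound (\ref{bound}) controls the error of approximation uniformly in $N$, which proves the lemma.

\lead{Vertex operators} Smear each $\phi_0(t_a)$ with a smooth, compactly supported function of width $\epsilon$ and unit integral. Non-neutral products of exponentials change $Q$ and have zero expectation. In a neutral product, the Baker-Campbell-Hausdorff formula leaves c-number commutators and a single exponential of $\sum_al_a\cdot\phi_0(t_a)$. By neutrality this exponent is $I_0$ smeared with a smooth, compactly supported function, so its expectation is governed by (\ref{two}).

The components of $\phi_0$ commute at equal times, and therefore
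\[
i[\phi_0(t),\phi_0^T]=4\pi^2K^{-1}\!\int\frac{1-e^{-i\omega t}}{i\omega}\,dE_{I_0I_0}\,K^{-1}.
\]
After smearing the lemma applies, and the limit is $\pi K^{-1}\sgn t$, the continuum commutator. For each $\epsilon$, the $N\to\infty$ correlation functions thus coincide with those of the equally smeared continuum chiral boson. We define $V_l$ as in the continuum, multiplying by a constant times $\epsilon^{-l\cdot K^{-1}l/2}$ and then letting $\epsilon\to0$. The standard free-boson formula gives (\ref{vertex}).

\section{Supplement C: Interactions}

The operators (\ref{gens}) exist at sharp times on the infinite edge. Indeed, by (\ref{cascade}), the kernel expressing $q_x$ through $I_0$ is continuous and $O(\omega^{-2})$. The same is true for the difference between $\frac12(\phi_x+\phi_{x+1})$ and a smeared $\phi_0$. The lemma therefore covers all their covariances and commutators. The limiting state $\langle\cdot\rangle$ inherits the Kubo-Martin-Schwinger condition from the Gibbs states.

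We use Araki's perturbation theorem \cite{bratteli}. For bounded self-adjoint $P$, the Dyson series defines a perturbed evolution $\tau^P_t$, and this evolution has an invariant thermal state $\langle\cdot\rangle_P$ which is normal in the unperturbed thermal representation. By (\ref{ccr}), $P$ commutes with $\rho_{-1}$ and $\rho_D$. The expressions (\ref{I}) for $I_0$ and $I_D$ in terms of these two links are therefore unchanged.

The multipliers in (\ref{cascade}) are analytic and bounded for $\operatorname{Im}\omega>0$. For $x\geq0$, then, $\rho_x(t)$ involves $I_0(t')$ only at $t'\leq t$. Since the commutators of $I_0$ with itself and with $\phi_0$ are supported at equal times, $\tau_t(P)$ commutes with $I_0(t')$ for $t'>t$.

Let $\mathcal O=\exp\bigl(i\int f\cdot I_0\,dt\bigr)$, with $f$ real, smooth and compactly supported in $(0,\infty)$. For $t\geq0$ every commutator in the Dyson series vanishes, so $\tau^P_t(\mathcal O)=\tau_t(\mathcal O)$.

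By the Riemann-Lebesgue lemma, the covariance and commutator of the translated current with any fixed smeared field tend to zero. The Gaussian formula then gives $\langle X\tau_t(\mathcal O)Y\rangle\to\langle XY\rangle\langle\mathcal O\rangle$ for all products $X,Y$ of exponentials. These span a dense set of vectors and $\mathcal O$ is unitary, so $\tau_t(\mathcal O)\to\langle\mathcal O\rangle$ in every normal state. Hence
\begin{equation}
\langle\mathcal O\rangle_P=\lim_{t\to\infty}\langle\tau_t(\mathcal O)\rangle_P=\langle\mathcal O\rangle.
\end{equation}
This fixes every correlation function of the perturbed $I_0$ at positive times, and stationarity extends the result to all times. For $I_D$, solve (\ref{cascade}) in the opposite direction. Then $\rho_x(t)$ with $x<D$ involves $I_D(t')$ only at $t'\geq t$, and the same argument applies with $t\to-\infty$.

\end{document}
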